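\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newcommand{\Pb}{\mathbb P}
\newcommand{\Qb}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Adv}{\mathsf{Adv}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{DEF}[thm]{Definition}
\newtheorem{assum}[thm]{Assumption}
\newtheorem{remark}[thm]{Remark}
\newtheorem{alg}{Algorithm}
\numberwithin{equation}{section}

\title{A Short Proof of the Algorithmic Phase Transition\\ in Correlated Spiked Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
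We consider two noisy rank-one matrices, both of Wigner type or both of Wishart type, whose spikes have strengths $\lambda,\mu$ and correlation $\rho$. Z.~Li found an explicit function $F(\lambda,\mu,\rho,\gamma)$ such that strong detection and weak recovery are possible in polynomial time when $F>1$, while low-degree polynomials cannot achieve strong separation when $F<1$. We give a short, self-contained proof of both statements for both models.

Our algorithm is a power iteration in which each iterate is made orthogonal to all earlier ones. Every step then sees fresh Gaussian noise, and the analysis reduces to two inequalities involving a $2\times2$ matrix. No subgraph is counted and no result on the spectrum of a random matrix is used. The algorithm runs in time $O(n^2\log^4 n)$ and recovers both spikes with high probability. The lower bound follows from one estimate of a moment generating function. It holds up to degree $cn$ rather than $n^{o(1)}$, and needs one assumption fewer on the prior.
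\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Spiked matrix models}

A spiked matrix is a rank-one signal observed through Gaussian noise. For one such matrix, the top eigenvalue and eigenvector become informative at the Baik--Ben Arous--P\'ech\'e threshold \cite{BBP05,FP07}. For broad classes of priors, low-degree polynomials fail below the same threshold \cite{BKW20,KWB22}. This is taken as evidence that no efficient algorithm does better.

\subsection{Correlated spiked models}

Two matrices with correlated spikes can be informative together when neither is informative alone. Keup and Zdeborov\'a \cite{KZ25} studied this effect through approximate message passing (AMP), and Mergny and Zdeborov\'a \cite{MZ25} showed that partial least squares does not exploit it fully. Li \cite{Li25} located the computational threshold in the Wigner and Wishart cases. His algorithms count weighted, edge-decorated cycles and paths. Their analysis classifies the ways in which two such subgraphs can intersect, and color coding makes them efficient. His lower bound rests on a Lindeberg comparison of joint moments.

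Two later papers reach the threshold by spectral methods. Du, Hu and Lepsveridze \cite{DHL26} treat both models with Gaussian spikes, using Gordon's inequality, the limiting spectrum of a block random matrix and an outlier equation. Yang, Sen and Lu \cite{YSL26} treat the Wigner model with any fixed number of views, using a matrix Dyson equation. The lower bounds in these two papers are information-theoretic and concern special classes of priors. Each of the three approaches needs substantial combinatorics or random matrix theory, which leaves the following question.

\begin{question}
Is there an elementary proof of the transition that covers both models and general priors?
\end{question}

\subsection{Main results and discussions}

Fix $\lambda,\mu\ge0$ and $\rho\in(0,1]$. A \emph{Wigner matrix} is a symmetric matrix whose entries on and above the diagonal are independent, the $(i,j)$ entry having law $\mathcal N(0,1+\mathbf 1_{i=j})$. Its law is invariant under orthogonal conjugation.

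\begin{DEF}[Correlated spikes]
The vectors $x,y\in\R^n$ have i.i.d.\ coordinate pairs $(x_i,y_i)$, with
\[
\E x_i=\E y_i=0,\qquad \E x_i^2=\E y_i^2=1,\qquad \E x_iy_i=\rho .
\]
\end{DEF}

\begin{DEF}[The two models]
In the \emph{correlated spiked Wigner model} one observes
\[
\bm X=\tfrac{\lambda}{\sqrt n}xx^\top+\bm W,\qquad \bm Y=\tfrac{\mu}{\sqrt n}yy^\top+\bm Z,
\]
where $\bm W,\bm Z$ are $n\times n$ Wigner matrices. For this model we put $\gamma=1$. In the \emph{correlated spiked Wishart model} one observes
\[
\bm X=\tfrac{\sqrt\lambda}{\sqrt n}xu^\top+\bm W,\qquad \bm Y=\tfrac{\sqrt\mu}{\sqrt n}yv^\top+\bm Z,
\]
where $u,v\in\R^N$ and $\bm W,\bm Z\in\R^{n\times N}$ have i.i.d.\ standard normal entries and $n/N\to\gamma\in(0,\infty)$. The objects $(x,y),u,v,\bm W,\bm Z$ are independent. In either model, $\Pb$ is the planted law and $\Qb$ is the law of $(\bm W,\bm Z)$.
\end{DEF}

\begin{DEF}[The two tasks]
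A test achieves \emph{strong detection} if its error probabilities under $\Pb$ and $\Qb$ both tend to $0$. An estimator $(\widehat x,\widehat y)$ achieves \emph{weak recovery} if
\[
\E_\Pb\Big[\frac{|\ip{\widehat x}{x}|}{\|\widehat x\|\|x\|}+\frac{|\ip{\widehat y}{y}|}{\|\widehat y\|\|y\|}\Big]=\Omega(1).
\]
\end{DEF}

The threshold function of \cite{Li25} is
\begin{equation}\label{eq:F}
F=F(\lambda,\mu,\rho,\gamma)=\max\Big\{\frac{\lambda^2}{\gamma},\ \frac{\mu^2}{\gamma},\ \frac{\lambda^2\rho^2}{\gamma-\lambda^2+\lambda^2\rho^2}+\frac{\mu^2\rho^2}{\gamma-\mu^2+\mu^2\rho^2}\Big\}.
\end{equation}
(A denominator can vanish only if one of the first two terms exceeds $1$, and then we regard $F$ as exceeding $1$.) The next two theorems contain the main results of that paper \cite[Theorems~1.9--1.12]{Li25}. Their formal versions are Theorems~\ref{thm:upper} and~\ref{thm:lower}.

\begin{thm}[Informal]\label{thm:upper-informal}
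In either model, if $F>1$ and the prior has bounded fourth moments, then strong detection and weak recovery can be achieved in time $O(n^2\log^4n)$.
\end{thm}

\begin{thm}[Informal]\label{thm:lower-informal}
In either model, if $F<1$ and the prior is subgaussian, then for some $c>0$ no polynomial of degree at most $cn$ strongly separates $\Pb$ from $\Qb$.
\end{thm}

We explain the proof of Theorem~\ref{thm:upper-informal} in the Wigner model. Given a pair of vectors $(a,b)$, form
\[
a^+=\tfrac1{\sqrt n}P(\lambda\bm Xa+\rho\mu\bm Yb),\qquad b^+=\tfrac1{\sqrt n}P(\rho\lambda\bm Xa+\mu\bm Yb),
\]
where $P$ projects away from the span $V$ of all iterates so far. Because of $P$, this step reads a block of the noise that no earlier step has read. As long as $V$ is nearly orthogonal to $x$ and $y$, the overlaps $(\ip xa,\ip yb)$ and the \emph{squared} norms $(\|a\|^2,\|b\|^2)$ are therefore multiplied by approximately the same matrix,
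\[
\begin{pmatrix}\lambda^2&\rho^2\mu^2\\ \rho^2\lambda^2&\mu^2\end{pmatrix}.
\]
Its top eigenvalue exceeds $1$ when $F>1$. The overlaps then outgrow the norms exponentially, which the Cauchy--Schwarz inequality does not allow for long. So $V$ soon captures a constant fraction of a spike.

We never need to follow the iteration past that point. The space $V$ has polylogarithmic dimension, and a held-out copy of the data easily finds the good direction in it. The Wishart model is the same argument with two spaces used in alternation.

For Theorem~\ref{thm:lower-informal}, we bound each term in the standard formula for the low-degree advantage by evaluating a moment generating function on a circle of suitable radius. This loses a polynomial factor in each term, which is harmless because the terms decay geometrically.

\begin{remark}[Sources of the ideas]
The $2\times2$ matrix and its relation to $F$ are in \cite[Section~A.1]{Li25}; see also \cite{YSL26}. The weights in our iteration are those of linearized AMP \cite{KZ25,YSL26}, with the Onsager correction replaced by orthogonalization as in the block Lanczos method. That orthogonal adaptive queries see fresh noise is classical. It underlies tridiagonalization \cite{Tro84}, the conditioning method for AMP \cite{Bol14}, and the query lower bounds for PCA in \cite{SER18}. The growth of AMP from an uninformative start is analyzed for other models in \cite{LFW23,CSX26}. Splitting Gaussian data and validating on a held-out part are standard; see \cite{HS17,BBH18}. Local bounds on the moment generating function enter low-degree arguments in \cite{BKW20,KWB22} and, for vectors, in \cite{BBK21}. Our contribution is the proof assembled from these tools, chiefly the argument by contradiction for Proposition~\ref{prop:search}.
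\end{remark}

\begin{remark}[Comparison]
In \cite{Li25}, detection takes time $n^{2+o(1)}$. Recovery takes time $n^{T+o(1)}$, with $T$ depending on the parameters, and is guaranteed in expectation. The lower bound there is for degree $n^{o(1)}$ and assumes an extra inequality between the mixed moments of the prior. Our statements are stronger in each of these respects. Like the algorithms of \cite{Li25}, ours is randomized and knows $\lambda,\mu,\rho$. We do not reprove the finer results of \cite{DHL26,YSL26}, such as outlier locations, limiting overlaps, or the parameter-free procedure of \cite{DHL26}.
\end{remark}

\subsection{Notation and paper organization}

We write $\Proj_V$ for the orthogonal projection onto $V$. Inequalities between vectors are coordinatewise. Constants may depend on $\lambda,\mu,\rho,\gamma$ and on the moment bounds assumed for the prior. The prior may vary with $n$ subject to those bounds. We take $n$ large throughout, and ``with high probability'' means with probability $1-o(1)$. Running time counts arithmetic operations and Gaussian samples.

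Section~\ref{sec:alg} describes the algorithm and Section~\ref{sec:analysis} analyzes it. Section~\ref{sec:lower} proves the lower bound. Two computations with $2\times2$ matrices are in Appendix~\ref{sec:app}.

\section{Algorithmic results}\label{sec:alg}

Both sides of the transition are governed by
\begin{equation}\label{eq:Sigma}
\Sigma=\frac1\gamma\begin{pmatrix}\lambda^2&\rho^2\lambda\mu\\ \rho^2\lambda\mu&\mu^2\end{pmatrix},\qquad r=\text{the largest eigenvalue of }\Sigma .
\end{equation}

\begin{lemma}\label{lem:threshold}
If $F>1$ then $r>1$. If $F<1$ then $r<1$.
\end{lemma}

The proof is in Section~\ref{app:threshold}. In this section and the next we assume $F>1$, together with the following condition, which is that of \cite[Assumption~2.1]{Li25}.

\begin{assum}\label{assum:upper}
$\E x_1^4$ and $\E y_1^4$ are bounded by a constant.
\end{assum}

\subsection{A common form for the two models}

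In the Wigner model let $M_1=\bm X$ and $M_2=\bm Y$. In the Wishart model let
\[
M_1=\begin{pmatrix}*&\bm X\\ \bm X^\top&*\end{pmatrix},\qquad M_2=\begin{pmatrix}*&\bm Y\\ \bm Y^\top&*\end{pmatrix},
\]
where the four blocks $*$ are filled with independent Wigner matrices. These are symmetric $d\times d$ matrices. The table below defines subspaces $E_t\subset\R^d$, signals $s_{j,t}\in E_t$, and some constants. \emph{Every quantity in the table is extended to all $t\ge0$ with period $2$.}
\[
\begin{array}{c|c|c}
&\text{Wigner}&\text{Wishart}\\ \hline
d&n&n+N\\
E_0;\ E_1&\R^n;\ \R^n&\R^n\times\{0\};\ \{0\}\times\R^N\\
s_{1,0},\,s_{2,0}&x,\,y&x,\,y\\
s_{1,1},\,s_{2,1}&x,\,y&u,\,v\\
\theta_1,\,\theta_2&\lambda,\,\mu&\sqrt\lambda,\,\sqrt\mu\\
\kappa_0;\ \kappa_1&1;\ 1&1;\ 1/\gamma\\
\rho_0;\ \rho_1&\rho;\ \rho&\rho;\ 0
\end{array}
\]
Let $\Pi_t=\Proj_{E_t}$, let $n_t=\dim E_t=(\kappa_t+o(1))n$, and let $R_t=\left(\begin{smallmatrix}1&\rho_t\\ \rho_t&1\end{smallmatrix}\right)$. In both models
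\begin{equation}\label{eq:common}
M_j=S_j+G_j,\qquad S_ja=\frac{\theta_j}{\sqrt n}\ip{s_{j,t}}{a}\,s_{j,t+1}\quad\text{for }a\in E_t,
\end{equation}
where $G_1,G_2$ are independent $d\times d$ Wigner matrices, independent of the signals. Under $\Qb$ we have $M_j=G_j$.

We discard a view that carries no signal. Thus, unless stated otherwise, the indices $i,j$ range over the nonempty set $J=\{j:\theta_j>0\}$. Define the $J\times J$ matrices
\begin{equation}\label{eq:K}
K_t(i,j)=\kappa_t\,R_t(i,j)^2\,\theta_j^2 .
\end{equation}

\begin{lemma}\label{lem:perron}
There are a constant $\Lambda>1$ and vectors $p_t\in(0,\infty)^J$, of period $2$ in $t$, such that $K_{t+1}p_t=\Lambda p_{t+1}$ for all $t$.
\end{lemma}

The proof is in Section~\ref{app:perron}.

\subsection{The search step and its guarantee}

Put $\ell=\lceil\log^2n\rceil$. We iterate $\ell$ starting vectors at once, for $\ell$ steps.

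\begin{alg}[Search]\label{alg:search}
The input is $(M_j,\theta_j)_{j\in J}$.
\begin{enumerate}
\item For each $j$, let $A_{j,0}$ be the $d\times\ell$ matrix whose columns are the first $\ell$ coordinate vectors.
\item For $t=0,\dots,\ell-1$, let $V_t$ be the span of the columns of all $A_{j,t'}$ with $t'\le t$. Let $P_t$ be the orthogonal projection onto $E_{t+1}\cap V_t^\perp$, and set
\begin{equation}\label{eq:iteration}
A_{i,t+1}=\frac1{\sqrt n}\,P_t\sum_j R_{t+1}(i,j)\,\theta_j\,M_jA_{j,t}.
\end{equation}
\item Output the span $V=V_\ell$ of the columns of all $A_{j,t}$ with $t\le\ell$.
\end{enumerate}
\end{alg}

Clearly $\dim V=O(\ell^2)$. The columns of $A_{j,t}$ lie in $E_t$, and $E_0,E_1$ are either equal or orthogonal. Hence $\Proj_{V_t}$ maps each of $E_0,E_1$ into itself, and
\begin{equation}\label{eq:P}
P_ts=s-\Proj_{V_t}s\qquad\text{for }s\in E_{t+1}.
\end{equation}

\begin{proposition}\label{prop:search}
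There is a constant $\epsilon>0$ such that, with high probability under $\Pb$,
\[
\|\Proj_Vs_{j,t}\|>\epsilon\sqrt n\qquad\text{for some }j\in J\text{ and }t\in\{0,1\}.
\]
\end{proposition}

\subsection{Detection and recovery and their guarantees}

Fix $\eta>0$ with $(1-2\eta^2)\Lambda>1$, and an orthogonal $3\times3$ matrix whose first column is $(\sqrt{1-2\eta^2},\eta,\eta)^\top$. For each $j$, sample two new Wigner matrices $G_j',G_j''$ and apply the orthogonal matrix entrywise to the triple $(M_j,G_j',G_j'')$. The result is
\begin{equation}\label{eq:split}
M_j^{(0)}=\sqrt{1-2\eta^2}\,S_j+G_j^{(0)},\qquad M_j^{(1)}=\eta S_j+G_j^{(1)},\qquad M_j^{(2)}=\eta S_j+G_j^{(2)},
\end{equation}
where all the $G_j^{(k)}$ are independent Wigner matrices, independent of the signals. The first copy has the form \eqref{eq:common} with $\theta_j$ multiplied by $\sqrt{1-2\eta^2}$. This multiplies $K_t$ and $\Lambda$ by $1-2\eta^2$, so the first copy is still above the threshold and Proposition~\ref{prop:search} applies to it.

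\begin{alg}[Detection and recovery]\label{alg:main}
The input is $(\bm X,\bm Y)$ and the parameters.
\begin{enumerate}
\item Form the copies \eqref{eq:split}. Run Algorithm~\ref{alg:search} on $(M_j^{(0)},\sqrt{1-2\eta^2}\,\theta_j)_{j\in J}$ to get $V$.
\item Let $U=(V\cap E_1)+\sum_j\Pi_1M_j^{(1)}(V\cap E_0)$, a subspace of $E_1$.
\item Choose $j\in J$ and a unit vector $w\in U$ that maximize $\|\Pi_0M_j^{(2)}w\|^2$, up to a factor $1-1/\log n$. Let $z=\Pi_0M_j^{(2)}w$, viewed as a vector in $\R^n$.
\item Declare $\Pb$ if $\|z\|^2\ge n+n^{3/4}$, and $\Qb$ otherwise. Output $\widehat x=\widehat y=z$.
\end{enumerate}
\end{alg}

\begin{thm}\label{thm:upper}
In either model, suppose that $F>1$ and Assumption~\ref{assum:upper} holds. Then Algorithm~\ref{alg:main} runs in time $O(n^2\log^4n)$ and achieves strong detection. Moreover, there is a constant $c>0$ such that, with high probability under $\Pb$,
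\[
\frac{|\ip zx|}{\|z\|\|x\|}\ge c\qquad\text{and}\qquad\frac{|\ip zy|}{\|z\|\|y\|}\ge c .
\]
In particular, it achieves weak recovery.
\end{thm}

\section{Statistical analysis of the iteration}\label{sec:analysis}

Let $\xi=(x_1+y_1,\dots,x_\ell+y_\ell)\in\R^\ell$. By Assumption~\ref{assum:upper} and Chebyshev's inequality, with high probability the following hold for all $i,j\in\{1,2\}$ and all $t$:
\begin{equation}\label{eq:regular}
\ip{s_{i,t}}{s_{j,t}}=\big(\kappa_tR_t(i,j)+o(1)\big)n,\qquad \sum_{k\le\ell}s_{j,0}(k)\,\xi_k\ge\ell,\qquad\|\xi\|^2\le5\ell .
\end{equation}
Indeed, the last two sums have means $(1+\rho)\ell$ and $(2+2\rho)\ell$ and variance $O(\ell)$. \emph{In this section we condition on signals satisfying \eqref{eq:regular}.} Nothing else about the prior is used.

\subsection{Proof of Proposition~\ref{prop:search}}

Put $a_{j,t}=A_{j,t}\xi\in V_t\cap E_t$. The algorithm does not know $\xi$, but these vectors lie in $V$ and obey the recursion \eqref{eq:iteration}. Let $\mathcal F_t$ be the $\sigma$-field generated by the $A_{j,t'}$ with $t'\le t$.

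\begin{lemma}\label{lem:fresh}
Given $\mathcal F_t$, the vectors $P_tG_ja_{j,t}$, $j\in J$, are independent with laws $\mathcal N(0,\|a_{j,t}\|^2P_t)$.
\end{lemma}

\begin{proof}
Let $V_{-1}=\{0\}$. We show by induction that, given $\mathcal F_t$, the compressions of the $G_j$ to $V_{t-1}^\perp$ are independent Wigner matrices on that space. This is clear for $t=0$.

Assume it for $t$. Write $V_{t-1}^\perp=L\oplus V_t^\perp$, where $L$ is spanned by the columns of the $A_{j,t}$. This decomposition is $\mathcal F_t$-measurable. By orthogonal invariance, given $\mathcal F_t$ and in an orthonormal basis adapted to the decomposition,
\begin{itemize}
\item the blocks of the $G_j$ that map $L$ to $V_t^\perp$ have i.i.d.\ standard normal entries;
\item the compressions of the $G_j$ to $V_t^\perp$ are independent Wigner matrices, independent of those blocks.
\end{itemize}
The first point gives the conclusion of the lemma at time $t$, because $a_{j,t}\in L$ and the range of $P_t$ lies in $V_t^\perp$. The matrices $A_{i,t+1}$ are determined by $\mathcal F_t$ and the blocks in the first point, so the second point gives the induction step.
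\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:search}]
Choose $\delta\in(0,1/2)$ so small that
\[
\alpha:=(1-2\delta)\Lambda\ >\ \beta:=(1+2\delta)\sqrt\Lambda .
\]
This is possible because $\Lambda>1$. Then choose $\epsilon>0$ with $2\epsilon(\theta_1+\theta_2)\le\delta$ and $2\epsilon^2\le\delta\rho\min\{\kappa_0,\kappa_1\}$. We track the vectors $m_t,q_t\in\R^J$ and the numbers $\sigma_{i,t}\ge0$ given by
\[
m_t(j)=\ip{s_{j,t}}{a_{j,t}},\qquad q_t(j)=\|a_{j,t}\|^2,\qquad\sigma_{i,t}^2=(K_{t+1}q_t)(i).
\]
By \eqref{eq:common}, \eqref{eq:iteration} and Lemma~\ref{lem:fresh},
\begin{equation}\label{eq:step}
a_{i,t+1}=\sum_jR_{t+1}(i,j)\,\theta_j^2\,\frac{m_t(j)}{n}\,P_ts_{j,t+1}+h_{i,t},\qquad h_{i,t}\mid\mathcal F_t\ \sim\ \mathcal N\Big(0,\frac{\sigma_{i,t}^2}{\kappa_{t+1}n}P_t\Big).
\end{equation}
Both $\operatorname{rank}P_t$ and $\|s_{i,t+1}\|^2$ are at most $(\kappa_{t+1}+o(1))n$. By Chebyshev's inequality and the Gaussian tail bound, each of the inequalities
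\begin{equation}\label{eq:noise}
\|h_{i,t}\|\le(1+\delta)\sigma_{i,t},\qquad|\ip{s_{i,t+1}}{h_{i,t}}|\le\sigma_{i,t}\sqrt{\log n}
\end{equation}
fails with probability $O(n^{-1/3})$. So with high probability they hold for all $i$ and all $t<\ell$. We show that \eqref{eq:noise} is incompatible with
\begin{equation}\label{eq:miss}
\|\Proj_Vs_{j,t}\|\le\epsilon\sqrt n\qquad\text{for all }j\in J\text{ and all }t .
\end{equation}
Assume both. Since $a_{j,t}\in V$, the bound \eqref{eq:miss} gives
\begin{equation}\label{eq:CS}
|m_t(j)|\le\epsilon\sqrt{n\,q_t(j)} .
\end{equation}

\emph{The norms grow at rate at most $\beta$.} We have $\|s_{j,t+1}\|\le2\sqrt{\kappa_{t+1}n}$. By \eqref{eq:CS}, the $j$-th term of the sum in \eqref{eq:step} has norm at most
\[
2\epsilon\theta_j\cdot R_{t+1}(i,j)\,\theta_j\sqrt{\kappa_{t+1}q_t(j)}\ \le\ 2\epsilon\theta_j\,\sigma_{i,t}.
\]
Thus $\|a_{i,t+1}\|\le(1+2\delta)\sigma_{i,t}$, that is, $q_{t+1}\le(1+2\delta)^2K_{t+1}q_t$. By \eqref{eq:regular}, $q_0\le C\ell p_0$ for a constant $C$. Lemma~\ref{lem:perron} now yields
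\begin{equation}\label{eq:norms}
q_t\le C\ell\beta^{2t}p_t\qquad(0\le t\le\ell).
\end{equation}
In particular $\sigma_{i,t}=O(\sqrt\ell\,\beta^t)$, uniformly in $t$.

\emph{The overlaps grow at rate at least $\alpha$.} If $R_{t+1}(i,j)\neq0$, then $R_{t+1}(i,j)\ge\rho$. In that case \eqref{eq:P}, \eqref{eq:regular} and \eqref{eq:miss} give
\[
\ip{s_{i,t+1}}{P_ts_{j,t+1}}\ \ge\ \ip{s_{i,t+1}}{s_{j,t+1}}-\epsilon^2n\ \ge\ (1-\delta)\kappa_{t+1}R_{t+1}(i,j)\,n .
\]
Take the inner product of \eqref{eq:step} with $s_{i,t+1}$. Whenever $m_t\ge0$, we obtain
\begin{equation}\label{eq:overlap-step}
m_{t+1}(i)\ \ge\ (1-\delta)(K_{t+1}m_t)(i)-\sigma_{i,t}\sqrt{\log n}.
\end{equation}
By \eqref{eq:regular}, $m_0\ge c\ell p_0$ for a constant $c>0$. We claim that
\begin{equation}\label{eq:overlaps}
m_t\ge c\ell\alpha^tp_t\qquad(0\le t\le\ell).
\end{equation}
Suppose this holds at time $t$. The first term on the right of \eqref{eq:overlap-step} is then at least $(1-\delta)\Lambda\,c\ell\alpha^tp_{t+1}(i)$. The second is $O(\sqrt{\ell\log n}\,\beta^t)=o(\ell\alpha^t)$ uniformly in $t$, so it is at most $\delta\Lambda\,c\ell\alpha^tp_{t+1}(i)$. This proves \eqref{eq:overlaps} at time $t+1$.

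Finally, insert \eqref{eq:norms} and \eqref{eq:overlaps} into \eqref{eq:CS} at $t=\ell$. We get $(\alpha/\beta)^\ell=O(\sqrt n)$, which is false because $\alpha>\beta$ and $\ell\ge\log^2n$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}

On a fixed subspace of small dimension, a Wigner matrix acts almost as a multiple of an isometry. The next lemma records the consequence that we need.

\begin{lemma}\label{lem:holdout}
Fix $j\in J$, $t\in\{0,1\}$, and a deterministic subspace $L\subset E_t$ of dimension $O(\ell^2)$. Let $G$ be a Wigner matrix. With high probability, for all unit vectors $w\in L$ simultaneously, the vector $z=\Pi_{t+1}(\eta S_j+G)w$ and the number $\tau=\eta\theta_j\ip{s_{j,t}}{w}/\sqrt n$ satisfy
\begin{align}
\|z\|^2&=n_{t+1}+\tau^2\|s_{j,t+1}\|^2+O(n^{2/3}),\label{eq:holdout-norm}\\
\ip{s_{i,t+1}}{z}&=\tau\ip{s_{i,t+1}}{s_{j,t+1}}+O(n^{2/3})\qquad(i=1,2).\label{eq:holdout-overlap}
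\end{align}
If $S_j$ is replaced by $0$, then \eqref{eq:holdout-norm} holds with $\tau=0$.
\end{lemma}

\begin{proof}
Let $(b_k)$ be an orthonormal basis of $L$. Each of the $O(\ell^4)$ random variables
\[
\ip{\Pi_{t+1}Gb_k}{\Pi_{t+1}Gb_{k'}}-n_{t+1}\mathbf 1_{k=k'},\qquad\ip{s_{i,t+1}}{Gb_k}
\]
has second moment $O(n)$. For the first kind, we may assume that the $b_k$ are coordinate vectors, after a rotation that preserves $E_0$ and $E_1$. The inner product is then a sum of $n_{t+1}$ products of two entries of $G$. All but at most two of these products are independent, with mean $\mathbf 1_{k=k'}$ and bounded variance. The second kind is centered with variance at most $2\|s_{i,t+1}\|^2$.

By Markov's inequality, the sum of the squares of all these variables is at most $n^{4/3}$ with high probability. By Cauchy--Schwarz, every unit vector $w\in L$ then satisfies
\[
\big|\|\Pi_{t+1}Gw\|^2-n_{t+1}\big|\le n^{2/3},\qquad|\ip{s_{i,t+1}}{Gw}|\le n^{2/3}.
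\]
The lemma follows, since $z=\tau s_{j,t+1}+\Pi_{t+1}Gw$ and $\tau=O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Given the signals, $V$ is independent of the $G_j^{(1)}$, and $U$ is independent of the $G_j^{(2)}$. Both spaces have dimension $O(\ell^2)$. So Lemma~\ref{lem:holdout} applies to $M_j^{(1)}$ on $V\cap E_0$, and to $M_j^{(2)}$ on $U$. We work on the event that its conclusions hold.

Under $\Qb$, \eqref{eq:holdout-norm} gives $\|z\|^2=n+O(n^{2/3})$, so the test declares $\Qb$.

Under $\Pb$, we first show that with high probability
\begin{equation}\label{eq:U}
\ip{s_{j,1}}{w}=\Omega(\sqrt n)\qquad\text{for some }j\in J\text{ and some unit vector }w\in U .
\end{equation}
By Proposition~\ref{prop:search}, there are $j$, $t\in\{0,1\}$ and a unit vector $w'\in V\cap E_t$ with $\ip{s_{j,t}}{w'}>\epsilon\sqrt n$. If $t=1$, take $w=w'$. If $t=0$, let $z'=\Pi_1M_j^{(1)}w'\in U$. Lemma~\ref{lem:holdout} gives $\|z'\|=O(\sqrt n)$ and $\ip{s_{j,1}}{z'}=\Omega(n)$, so we can take $w=z'/\|z'\|$.

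By \eqref{eq:U} and \eqref{eq:holdout-norm}, the maximum in Step~3 is $n+\Omega(n)$. Hence $\|z\|^2=n+\Omega(n)$ and the test declares $\Pb$. Now apply \eqref{eq:holdout-norm} to the pair $(j,w)$ that the algorithm chose. It shows that $|\tau|=\Omega(1)$ for this pair, and that $\|z\|=O(\sqrt n)$. By \eqref{eq:holdout-overlap} and \eqref{eq:regular},
\[
\min\big\{|\ip xz|,\,|\ip yz|\big\}\ \ge\ |\tau|(\rho-o(1))n-O(n^{2/3})=\Omega(n).
\]
This is the recovery guarantee.

It remains to bound the running time. Forming the copies takes time $O(n^2)$, and the algorithm performs $O(\ell^2)$ matrix--vector products at cost $O(n^2)$ each. What is left is Gram--Schmidt on $O(\ell^2)$ vectors and, in Step~3, an approximate top eigenvector of a Gram matrix of order $O(\ell^2)$ for each $j$. These take time $n\log^{O(1)}n$.
\end{proof}

\section{Low-degree hardness in the subcritical regime}\label{sec:lower}

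In this section the prior satisfies the following condition.\footnote{This is Item~(2) of \cite[Assumption~5.1]{Li25}; we do not need Item~(3). Item~(1) there prints the correlation as $\rho^2$, although the definition of the model and the proof use $\rho$. Our theorem covers either reading, because its proof uses only $r<1$, and $r$ is nondecreasing in $\rho$.}

\begin{assum}\label{assum:lower}
$x_1$ and $y_1$ are subgaussian: for a constant $C$, we have $\E e^{x_1^2/C}\le2$ and $\E e^{y_1^2/C}\le2$.
\end{assum}

\subsection{Low-degree polynomial framework}

A polynomial $f$ in the entries of $(\bm X,\bm Y)$ \emph{strongly separates} $\Pb$ and $\Qb$ if its standard deviations under both laws are $o(|\E_\Pb f-\E_\Qb f|)$. The degree-$D$ advantage, written $\chi^2_{\le D}$ in \cite{Li25}, is
\[
\Adv_{\le D}=\sup_{\deg f\le D}\frac{\E_\Pb f}{\sqrt{\E_\Qb f^2}} .
\]
If $f$ strongly separates, then this ratio is unbounded for $\pm(f-\E_\Qb f)$. So a bounded advantage rules out strong separation.

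\begin{thm}\label{thm:lower}
In either model, suppose that $F<1$ and Assumption~\ref{assum:lower} holds. Then there is a constant $c>0$ such that $\Adv_{\le D}=O(1)$ for all $D\le cn$. In particular, no polynomial of degree at most $cn$ strongly separates $\Pb$ and $\Qb$.
\end{thm}

\subsection{Additive Gaussian model}

Suppose that one observes $S+G$ under $\Pb$ and $G$ under $\Qb$, where $G$ is a standard Gaussian vector and $S$ is an independent vector with finite moments. Let $S'$ be an independent copy of $S$. Then \cite{KWB22}
\begin{equation}\label{eq:adv}
\Adv_{\le D}^2=\sum_{k=0}^D\frac{\E\ip S{S'}^k}{k!} .
\end{equation}
Here is the reason. The normalized Hermite polynomials $H_{\bm k}$, indexed by multi-indices $\bm k$, are orthonormal under $\Qb$ and satisfy $\E_\Pb H_{\bm k}=\E S^{\bm k}/\sqrt{\bm k!}$. Hence $\Adv_{\le D}^2=\sum_{|\bm k|\le D}\E[S^{\bm k}(S')^{\bm k}]/\bm k!$, and the multinomial theorem gives \eqref{eq:adv}.

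Both of our models have this form. In the Wigner model, keep the entries on and above the diagonal, and divide the diagonal ones by $\sqrt2$. With primes denoting an independent copy of the signals, set
\[
\zeta=\frac1{\sqrt{\gamma n}}\big(\lambda\ip x{x'},\ \mu\ip y{y'}\big),\qquad\psi=\sqrt{\frac\gamma n}\,\big(\ip u{u'},\ \ip v{v'}\big).
\]
Then
\begin{equation}\label{eq:replica}
\ip S{S'}=\tfrac12\|\zeta\|^2\quad\text{(Wigner)},\qquad\qquad\ip S{S'}=\ip\zeta\psi\quad\text{(Wishart)}.
\end{equation}
The lower bound in \cite{Li25} is stated for a nonsymmetric version of the Wigner model, with signals $\lambda xx^\top/\sqrt{2n}$ and $\mu yy^\top/\sqrt{2n}$ and i.i.d.\ noise. That version has the same $\ip S{S'}$, so the proof below covers it too.

\subsection{Proof of Theorem~\ref{thm:lower}}

\begin{lemma}\label{lem:moments}
Fix $B>0$ and $s>s_0\ge0$. There is $c>0$ with the following property. Let $\chi_1,\dots,\chi_\nu$ be i.i.d.\ centered vectors in $\R^2$ with $\E e^{\|\chi_1\|/B}\le2$ and $\operatorname{Cov}(\chi_1)\preceq s_0I$, and let $\chi=\nu^{-1/2}\sum_l\chi_l$. Then for all integers $1\le k\le c\nu$ and all $a\in\R^2$,
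\begin{equation}\label{eq:moments}
\frac{\E\ip a\chi^{2k}}{(2k)!}\le\Big(\frac{es}{2k}\Big)^k\|a\|^{2k},\qquad\qquad\frac{\E\|\chi\|^{2k}}{2^kk!}\le ek\,s^k .
\end{equation}
\end{lemma}

\begin{proof}
For real $z$ we have $e^z\le1+z+z^2/2+|z|^3e^{|z|}$. So there is $b_0=b_0(B,s,s_0)>0$ such that, for $\|b\|\le b_0$,
\[
\E e^{\ip b{\chi_1}}\le1+\tfrac{s_0}2\|b\|^2+O_B(\|b\|^3)\le e^{s\|b\|^2/2}.
\]
By independence, $\E\cosh\ip b\chi\le e^{s\|b\|^2/2}$ whenever $\|b\|\le b_0\sqrt\nu$.

Put $c=sb_0^2/2$. For a unit vector $a$ we may take $b=\sqrt{2k/s}\,a$. Keeping only the term of degree $2k$ in the series for $\cosh$ gives $(2k/s)^k\,\E\ip a\chi^{2k}/(2k)!\le e^k$. This is the first bound, which extends to all $a$ by homogeneity.

The average of $\ip a\chi^{2k}$ over $a$ in the unit circle is $4^{-k}\binom{2k}k\|\chi\|^{2k}$. Averaging the first bound therefore gives
\[
\frac{\E\|\chi\|^{2k}}{2^kk!}\le k!\Big(\frac ek\Big)^ks^k\le ek\,s^k,
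\]
where the last step uses $k!\le ek(k/e)^k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By Lemma~\ref{lem:threshold}, $r<1$. Fix $s>r$ and $s'>1$ with $ss'<1$.

The vector $\zeta$ is a normalized sum of $n$ i.i.d.\ centered vectors $\gamma^{-1/2}(\lambda x_lx_l',\,\mu y_ly_l')$. Their covariance is $\Sigma\preceq rI$. They have the exponential moment required in Lemma~\ref{lem:moments}, by Assumption~\ref{assum:lower} and the inequality $2|x_lx_l'|\le x_l^2+(x_l')^2$. So \eqref{eq:moments} holds for $\zeta$ with the constant $s$. In the same way, $\psi$ is a normalized sum of $N$ such vectors with covariance $(\gamma N/n)I=(1+o(1))I$, so \eqref{eq:moments} holds for $\psi$ with the constant $s'$. Both statements are valid for $k\le cn$, with a suitable constant $c>0$. Let $D\le cn$.

In the Wigner model, \eqref{eq:adv} and \eqref{eq:replica} give
\[
\Adv_{\le D}^2=\sum_{k=0}^D\frac{\E\|\zeta\|^{2k}}{2^kk!}\le1+\sum_{k\ge1}ek\,s^k=O(1).
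\]

In the Wishart model, $\psi$ is symmetric and independent of $\zeta$, so the odd terms of \eqref{eq:adv} vanish. For $2\le2k\le D$, apply the first bound in \eqref{eq:moments} to $\psi$ conditionally on $\zeta$, and then the second bound to $\zeta$:
\[
\frac{\E\ip\zeta\psi^{2k}}{(2k)!}\le\Big(\frac{es'}{2k}\Big)^k\E\|\zeta\|^{2k}\le k!\Big(\frac ek\Big)^k\,ek\,(ss')^k\le(ek)^2(ss')^k .
\]
These bounds are summable in $k$, so again $\Adv_{\le D}=O(1)$.
\end{proof}

\appendix

\section{Supplementary proofs in Section~\ref{sec:alg}}\label{sec:app}

\subsection{Proof of Lemma~\ref{lem:threshold}}\label{app:threshold}

Put $a=\lambda^2/\gamma$ and $b=\mu^2/\gamma$. If $\max\{a,b\}>1$, then $F>1$ and $r\ge\max\{a,b\}>1$. Suppose now that $a,b\le1$, and let $f$ be the third term in \eqref{eq:F}. Its denominators are positive, and
\[
(1-f)(1-a+a\rho^2)(1-b+b\rho^2)=(1-a)(1-b)-ab\rho^4=\det(I-\Sigma).
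\]
If $F>1$, then $f>1$, so $\det(I-\Sigma)<0$ and $r>1$. If $F<1$, then $I-\Sigma$ has positive diagonal and positive determinant. It is thus positive definite, and $r<1$. \qed

\subsection{Proof of Lemma~\ref{lem:perron}}\label{app:perron}

Let $K$ be the restriction to $J\times J$ of
\[
\frac1\gamma\begin{pmatrix}\lambda^2&\rho^2\mu^2\\ \rho^2\lambda^2&\mu^2\end{pmatrix}.
\]
The full matrix has the same trace and determinant as $\Sigma$, and restricting to $J$ can only remove a zero eigenvalue. So the largest eigenvalue of $K$ is $r$, and $r>1$ by Lemma~\ref{lem:threshold}. The entries of $K$ are positive, so it has a positive eigenvector $p_0$ for $r$.

In the Wigner model $K_0=K_1=K$, and we take $\Lambda=r$ and $p_1=p_0$. In the Wishart model $K_1$ is diagonal with positive diagonal entries, and $K_0K_1=K$. There we take $\Lambda=\sqrt r$ and $p_1=K_1p_0/\Lambda$. \qed

\end{document}
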